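\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\newcommand{\ser}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
\LARGE Non-algebraic skew fields whose symmetric elements are algebraic
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm
\begin{center}
\begin{minipage}{12.5cm}
{\small {\bf Abstract.---} We construct a skew field with involution in which every symmetric element is algebraic over the centre, although some element is transcendental. The involution may be taken of either kind. This gives a negative answer, already for skew fields, to a question that Montgomery answered positively over uncountable fields in 1972.\\
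{\bf R\'esum\'e.---} Nous construisons un corps gauche \`a involution dont tous les \'el\'ements sym\'etriques sont alg\'ebriques sur le centre, mais qui contient un \'el\'ement transcendant. L'involution peut \^etre choisie de premi\`ere ou de seconde esp\`ece. Ceci r\'epond par la n\'egative \`a une question r\'esolue positivement par Montgomery en 1972 sur les corps non d\'enombrables.}
\end{minipage}
\end{center}

\section{Introduction}

A classical theme in the theory of rings with involution (see \cite{Her76}) is to decide which conditions on the symmetric elements\footnote{An element $b$ is {\it symmetric} if $b^*=b$ and {\it skew} if $b^*=-b$. The involution is of the {\it first kind} if it fixes the centre pointwise, and of the {\it second kind} otherwise.} pass to the whole ring. For algebraicity, the question was studied by Montgomery in \cite{Mon72}. For skew fields it reads as follows.

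\head{Problem.---} {\it Let $D$ be a skew field with involution. If every symmetric element of $D$ is algebraic over the centre, is $D$ algebraic over its centre?}
\medskip

The answer is positive under several additional hypotheses. Baxter and Martindale \cite{BM68} treated symmetric elements of bounded degree, in characteristic different from $2$. Herstein and Montgomery \cite{HM71} treated symmetric elements that are algebraic over a finite field. Lanski \cite{Lan73} showed that it suffices for the whole subring generated by the symmetric elements to be algebraic. The main result of \cite{Mon72} is that an algebra with involution over an {\it uncountable} field is algebraic as soon as its symmetric elements are. What remains of the problem is therefore the case of a countable centre.

A recent preprint of OpenAI \cite{OAI26} constructs a countable algebraic skew field that is not locally finite, answering the Kurosh problem, and Khanh \cite{Kha26} gives such examples in every characteristic. Both constructions impose one algebraic relation at a time, in division algebras of growing degree. They carry no involution, and they make every element algebraic. For our problem the relations must respect an involution and, above all, they must never force one fixed element to become algebraic.

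In this article we protect such an element by means of the Galois action on the differentials of its eigenvalues. This leads to the following result.

\head{Theorem A.---} {\it Let $k_0$ be a countable field of characteristic $0$. There is a countable skew field $D$, with $k_0$ in its centre, and an involution of the second kind on $D$ such that every symmetric element is algebraic over the centre, while $D$ is not algebraic over its centre. One can take $D$ to be generated, as an algebra over its centre, by two symmetric elements.}
\medskip

The proof relies on a central skew element. By replacing this element at each step of the construction, we also obtain the following.

\head{Theorem B.---} {\it Let $k_0$ be a countable field of characteristic $0$. There is a countable skew field $D$, with $k_0$ in its centre, and an involution of the first kind on $D$ such that every symmetric element is algebraic over the centre, while $D$ is not algebraic over its centre.}
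\medskip

In both skew fields the skew elements and the unitary elements are algebraic too (see the examples of application in \S2.1). Countability of the centre cannot be avoided, by \cite{Mon72}. We do not treat positive characteristic.

\head{Remark.---} No result of \cite{OAI26} or \cite{Kha26} is used below, but several ideas come from these papers. From \cite{OAI26} we take the use of noncommutative power series over a division algebra, their evaluation at small generic matrices, the grouping of eigenvalues with proportional differentials, and the correction of errors one degree at a time, with cyclic words as the only obstruction. Skew forms of large rank, and isotropic vectors for them, are used in \cite[\S\S5--6]{Kha26}. What we add is the control of the involution and of a transcendental element, the passage to the first kind, and a reduction to binary linear forms (Lemmas 2.1.4 and 2.1.5) which keeps the proof short.

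\section{Proofs of the theorems}
\subsection{Theorem A}

All fields have characteristic $0$. We write $A\ser z$ for the ring of formal series in finitely many noncommuting letters $z=(z_1,\dots,z_h)$, which commute with $A$. The constant term and the linear part of a series $w$ are denoted by $w_0$ and $w_1$. If $A$ is a skew field, then $A\ser z$ is a domain, and its units are the series with $w_0\ne0$. Linear forms are {\it pairwise independent} if they are nonzero and no two are proportional. A {\it level} is a power of $2$, possibly $1$.

We use two standard facts.

\smallskip\noindent
(W) Finitely many cyclically inequivalent words have linearly independent traces on matrices of large size (see \cite{Pro76}).

\smallskip\noindent
(D) Let $w$ be a matrix of series over a commutative ring, with $w_0=\bigoplus_i\mu_iI_{t_i}$ and all $\mu_i-\mu_l$ invertible for $i\neq l$. Solving $wG=Gw'$ degree by degree, with the diagonal blocks of $G$ equal to the identity, conjugates $w$ to a block diagonal matrix $w'$. If all $t_i$ equal $1$ and $w=w_0+(x_{il})$ with the $x_{il}$ linear, the diagonal entries of $w'$ are
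\begin{equation}\label{second}
\mu_i+x_{ii}+\sum_{l\ne i}\frac{x_{il}x_{li}}{\mu_i-\mu_l}+\cdots .
\end{equation}

Let $\Omega$ be an algebraically closed field and $w\in M_d(\Omega\ser z)$. The {\it eigenvalues} of $w$ are those of $w_0$. To an eigenvalue $\lambda$, with spectral projector $\pi_\lambda$, we attach the {\it eigenform} $\ell_\lambda=\tr(\pi_\lambda w_1)/\tr(\pi_\lambda)$. It is a linear form in the letters.

\head{Definition 2.1.1.---} {\it Let $K=k(\iota)$ be a quadratic field extension with $\iota^2\in k$. Let $C$ be a central simple $k$-algebra of degree $d$ with a $k$-linear involution, such that $A=C\otimes_kK$ is a skew field. Extend the involution to $A\ser z$ by $\iota^*=-\iota$ and $z_\alpha^*=z_\alpha$. We call $A\ser z$ a {\rm model} of degree $d$ over $k$. A {\rm morphism} to a model over $k'$ is a ring homomorphism that respects the involutions and maps $k$ into $k'$.

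Eigenvalues and eigenforms of elements of a model are computed through a splitting $A\otimes_K\Omega\simeq M_d(\Omega)$. An element $a$ is {\rm separated} if it has $d$ distinct eigenvalues and the $2d$ eigenforms of $a$ and $a^*$ are pairwise independent.}
\medskip

For instance, $z_1+\iota z_2$ is separated in $K\ser{z_1,z_2}$. We shall make any given symmetric element algebraic while keeping a given element separated. The next lemma is the reason why this is possible.

\head{Lemma 2.1.2.---} {\it Consider a model over $k$.

\noindent 1) For every element $b$, the group $\Gal(\overline k/K)$ permutes the pairs $(\lambda,\ell_\lambda)$ of $b$ transitively. The other elements of $\Gal(\overline k/k)$ carry them to the pairs of $b^*$.

\noindent 2) If $a$ is separated and $w$ is symmetric, no eigenform of $a$ or of $a^*$ is a multiple of an eigenform of $w$.}

\head{Proof:} 1) Since $K[b_0]$ is a field, the eigenvalues form one orbit and have a common multiplicity $t$. The pairs are determined by the equalities
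\[
\Trd(b_0^\nu)=t\sum_\lambda\lambda^\nu,\qquad \Trd(b_0^\nu b_1)=t\sum_\lambda\lambda^\nu\ell_\lambda\qquad(\nu\ge0).
\]
The left-hand sides have coefficients in $K$, and these are conjugated over $k$ when $b$ is replaced by $b^*$.

2) Suppose that an eigenform $\ell'$ of $a$ is a multiple of an eigenform $\ell$ of $w$. Since $w^*=w$, part 1) gives $\gamma\in\Gal(\overline k/k)\setminus\Gal(\overline k/K)$ with $\gamma\ell=\ell$. Then $\gamma\ell'$ is an eigenform of $a^*$ proportional to $\ell'$, a contradiction. The same argument applies to $a^*$.\fin

We now move away from the origin. Let $w\in M_d(\Omega\ser z)$ and let $n$ be a level. Write $w^{(n)}=w(P)\in M_{dn}(\Omega[[P]])$, where $P$ is a tuple of $n\times n$ matrices of commuting indeterminates. The partial derivatives extend uniquely to an algebraic closure of the fraction field of $\Omega[[P]]$, so the eigenvalues of the matrix $w^{(n)}$ have gradients. We denote by
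\begin{itemize}
\item $e_n(w)$ the degree of the minimal polynomial of $w^{(n)}$,
\item $s_n(w)$ the rank of the family of these gradients,
\item $q_n(w)$ the number of proportionality classes of nonzero gradients.
\end{itemize}
Let $Y$ be another tuple of generic $n\times n$ matrices and $\Lambda$ an algebraic closure of $\Omega(Y)$. Let $x$ be a tuple of $n\times n$ matrices whose entries are new noncommuting letters. The {\it recentring} of $w$ at level $n$ is
\[
w^{[n]}=w\big(\eps(Y+x)\big)\in M_{dn}\big(\Lambda[[\eps]]\ser x\big).
\]
We regard it as a matrix of series over an algebraically closed field containing $\Lambda((\eps))$.

Given pairwise independent forms $\ell_1,\dots,\ell_q$, let $\mu_{j1},\dots,\mu_{jn}$ be the eigenvalues of $\ell_j(Y)$, let $E_{ji}$ be the corresponding projectors, and put
\[
L_{ji}(x)=\tr\big(E_{ji}\,\ell_j(x)\big).
\]
The $qn$ elements $\mu_{ji}$ are distinct, as one sees on diagonal matrices. The forms $L_{ji}$ are the pure tensors $\ell_j\otimes E_{ji}$, so they are pairwise independent.

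Suppose that $W=(\lambda+\ell_j)I_t+(\text{terms of degree}\ge2)$. Then $\eps^{-1}(W^{[n]}-\lambda)$ is congruent to $I_t\otimes\ell_j(Y+x)$ modulo $\eps$, and Hensel's lemma gives the following.

\smallskip\noindent
(H) The constant term of $W^{[n]}$ splits over $\Lambda[[\eps]]$ into $n$ blocks, congruent to $(\lambda+\eps\mu_{ji})I_t$ modulo $\eps^2$. If the $i$-th block is scalar, its eigenform is congruent to $\eps L_{ji}$ modulo $\eps^2$.

\head{Lemma 2.1.3.---} {\it 1) The substitution $P=\eps Y$ identifies $w^{(n)}$ with the constant term of $w^{[n]}$. It identifies the gradients of the eigenvalues, up to a factor $\eps$, with the eigenforms of $w^{[n]}$. For every level $m$ one has $e_m(w^{[n]})=e_{nm}(w)$, and likewise for $s$ and $q$.

\noindent 2) Every model of degree $d$ has a morphism to a model of degree $dn$, preserving $\iota$, which becomes $w\mapsto w^{[n]}$ after splitting and an invertible linear change of letters.

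\noindent 3) If $a$ is separated, its image under this morphism is separated and has no eigenvalue in common with the image of $a^*$.}

\head{Proof:} 1) The substitutions $P\mapsto\eps Y$ in size $n$ and $P\mapsto\eps(Y\otimes I_m+X)$ in size $nm$, with $X$ generic, are injective on $\Omega[[P]]$, as one checks in each degree in $\eps$. They carry $w^{(n)}$ to the constant term of $w^{[n]}$, and $w^{(nm)}$ to $(w^{[n]})^{(m)}$. They are compatible with partial derivatives up to a factor $\eps$. Differentiating the traces of powers identifies gradients with eigenforms. Finally, the three invariants do not change under field extension.

2) Given a skew field $A$, consider the skew field of twisted Laurent series $A((\mathbf u))((\mathbf v,\sigma))$, where $\sigma$ fixes $A$ and $\sigma(\mathbf u)=-\mathbf u$. In it, $\mathbf u$ and $\mathbf v$ generate a quaternion algebra $Q$ over $k(\mathbf u^2,\mathbf v^2)$. We give $Q$ the involution fixing $\mathbf u$ and $\mathbf v$. The simple algebra $A\otimes_kQ$ embeds in the series field. It is thus a domain of finite dimension over its centre, hence a skew field (compare \cite[Proposition 2.1.2]{Beh20}).

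Iterating, we get a tensor product $B$ of quaternion algebras, of degree $n$ over a rational extension $k_1$ of $k$, such that $A\otimes_kB$ is a skew field. It remains one over $k'=k_1(c_{\alpha l})((\eps))$, where the $c_{\alpha l}$ are indeterminates, by leading coefficients. Choose a basis $(b_l)$ of $B\otimes_kK$ over its centre consisting of symmetric elements, and send
\[
z_\alpha\longmapsto\eps\sum_l(c_{\alpha l}+x_{\alpha l})b_l .
\]
These elements are symmetric and commute with $A$, so they define a morphism of models. After splitting $B$, the $\sum_lc_{\alpha l}b_l$ are generic matrices.

3) Diagonalise $a$ and $a^*$ by (D), and apply (H) with $t=1$.\fin

After recentring, an arbitrary element takes a simple form.

\head{Lemma 2.1.4.---} {\it Let $w$ be an element of a model over $k$, not algebraic over $k$. For every large level $n$ there are series $r_1,\dots,r_q$ over an algebraically closed field, without constant term and with pairwise independent linear parts, with the following property. The matrix $w^{[n]}$ is conjugate to a diagonal matrix whose entries have the form $\psi(r_j)$, where $\psi$ is a power series in one variable with $\psi'(0)\ne0$. Every $r_j$ occurs, and its linear part is an eigenform of $w^{[n]}$.}

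\head{Proof:} Write $e_n,s_n,q_n$ for the invariants of $w$. Suppose first that $s_n=0$ for all $n$. Then $w^{(n)}$ has the same characteristic polynomial as $w_0\otimes I_n$. If $f$ is the minimal polynomial of $w_0$ over $k$, then $f(w)^{(n)}$ is nilpotent. By Lemma 2.1.3 it can be viewed as an element of a skew field, so it vanishes. As $n$ is arbitrary, $f(w)=0$, which is excluded. Hence $s_n\ne0$ for some $n$, and then for all larger $n$, by restriction to block diagonal matrices.

Fix such an $n$ and put $v=w^{[n]}$. By Lemmas 2.1.2 and 2.1.3, $v_0$ is diagonalisable, all eigenforms of $v$ are nonzero, and $q_n\mid e_n\mid dn$. By (D), $v$ is conjugate to a direct sum of $e_n$ blocks $W_\lambda$ with constant terms $\lambda I_t$. The matrices $W_\lambda^{(1)}$ have disjoint spectra and $e_1(v)=e_n$, so each of them is scalar. In particular, the linear part of $W_\lambda$ is $\ell_\lambda I_t$.

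Now apply (H) to the $W_\lambda$ at a level $m$. It gives $e_{nm}\ge me_n$, with equality only if
\begin{itemize}
\item[(a)] all the blocks given by (H) are scalar.
\end{itemize}
When (a) holds, it also gives $q_{nm}\ge mq_n$, with equality only if
\begin{itemize}
\item[(b)] eigenforms of $v^{[m]}$ whose leading terms in $\eps$ are proportional are themselves proportional.
\end{itemize}
So the positive integers $dn/e_n$ do not increase with the level, and are eventually constant. From then on, the same is true of $dn/q_n$. For $n$ large, (a) and (b) therefore hold for every level $m$.

We need an observation on words. Call the letters of $v$ again $z_1,z_2,\dots$, and let $M$ be a homogeneous polynomial of degree $\nu\ge2$ in them. Modulo elements $[z_1,U]$, we can write $M$ as $cz_1^\nu+\sum c_uu$, where $u$ runs over the words of length $\nu$ that do not begin with $z_1$. The words $uz_1^\nu$ are cyclically inequivalent, because each has only one maximal cyclic run of $z_1$ of length at least $\nu$. By (W) we obtain:
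\begin{itemize}
\item[(c)] if $\tr(M(Y)Y_1^\nu)$ depends only on $Y_1$ at every level, then $M=cz_1^\nu+[z_1,U]$ with $U$ homogeneous of degree $\nu-1$. If this trace always vanishes, then $c=0$.
\end{itemize}
Fix $\lambda$, and change the letters linearly so that $\ell_\lambda=z_1$. Let $\mu_i$ and $E_i$ be the eigenvalues and projectors of $Y_1$. Thus $\tr(M(Y)Y_1^\nu)=\sum_i\mu_i^\nu\tr(E_iM(Y))$.

We first conjugate $W_\lambda$ to a scalar matrix $g_\lambda I_t$. Suppose that $W_\lambda=gI_t+M+\cdots$, where $M=(M_{ab})$ is homogeneous of degree $\nu\ge2$ and $\sum_aM_{aa}=0$. By first-order perturbation, the $i$-th block of $W_\lambda(\eps Y)$ is conjugate to the sum of a scalar matrix and
\[
\eps^\nu\big(\tr(E_iM_{ab}(Y))\big)_{a,b}+O(\eps^{\nu+1}).
\]
The matrix of traces is scalar by (a), and it has trace zero, so it vanishes. By (c), $M=[z_1,U]$ for a matrix $U$ of degree $\nu-1$. Conjugation by $1+U$ removes $M$, and these conjugations converge as $\nu$ grows.

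Next put $r=g_\lambda-\lambda$, and let $\lambda'$ be another eigenvalue with $\ell_{\lambda'}=\kappa z_1$. Suppose that $g_{\lambda'}=\psi(r)+M+\cdots$, where $\psi=\lambda'+\kappa T+\cdots$ is a polynomial and $M$ is homogeneous of degree $\nu\ge2$. This holds for $\nu=2$. The eigenvalues of $r(\eps Y)$ and of $g_{\lambda'}(\eps Y)$ are
\[
\rho_i=\eps\mu_i+O(\eps^2)\qquad\text{and}\qquad\rho_i'=\psi(\rho_i)+\eps^\nu\tr(E_iM(Y))+O(\eps^{\nu+1}).
\]
By (b), their differentials with respect to $Y$ are proportional. The term of lowest order in $d(\rho_i'-\psi(\rho_i))\wedge d\rho_i=0$ gives $d\tr(E_iM(Y))\wedge d\mu_i=0$. So $\tr(E_iM(Y))$ depends only on $Y_1$, and (c) gives $M=cz_1^\nu+[z_1,U]$. Replace $\psi$ by $\psi+cT^\nu$ and conjugate $g_{\lambda'}$ by $1+U/\kappa$. This removes $M$. In the limit, $g_{\lambda'}$ is conjugate to a series $\psi(r)$ with $\psi'(0)=\kappa$.

It remains to take one series $r$ for each proportionality class of eigenforms.\fin

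To leading order, making the $r_j$ algebraic is a problem about their linear parts. We study it for two letters, with the notation introduced before (H).

\head{Lemma 2.1.5.---} {\it Let $\ell_1,\dots,\ell_q$ be pairwise independent forms in two letters, and let $n>q$. Over any field containing $\Lambda$:

\noindent 1) the relations $\sum_{j,i}\phi_{ji}L_{ji}=0$ form a space of dimension at most $q^2$;

\noindent 2) for every nonzero such relation, the bilinear form
\[
B_\phi(x,x')=\sum_j\sum_{i\ne l}\frac{\phi_{ji}}{\mu_{ji}-\mu_{jl}}\tr\big(E_{ji}\,\ell_j(x)\,E_{jl}\,\ell_j(x')\big)
\]
has rank at least $(n-q)^2$.}

\head{Proof:} 1) Write $\phi_{ji}=g_j(\mu_{ji})$ with $\deg g_j<n$, and choose $y\in\Omega^2$ with all $\ell_j(y)\ne0$. The relation gives $\sum_j\ell_j(y)\,g_j(\ell_j(Y))=0$.

Consider the linear map from commutative polynomials of degree $<n$ in two variables to matrices which sends $\ell^\nu$ to $\ell(Y)^\nu$ for every linear form $\ell$. It is injective. To see this, specialise $Y_1,Y_2$ to invertible matrices with $Y_2Y_1=\zeta Y_1Y_2$, where $\zeta$ is a primitive $n$-th root of unity. The Gaussian binomial coefficients $\binom\nu b_\zeta$ are nonzero for $0\le b\le\nu<n$. Hence the monomials are sent to nonzero multiples of the linearly independent matrices $Y_1^{\nu-b}Y_2^b$.

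It follows that $\sum_j\ell_j(y)g_j(\ell_j)=0$ as a commutative polynomial. For $\nu\ge q$ the powers $\ell_j^\nu$ are linearly independent, by Vandermonde. So $\deg g_j<q$ for all $j$.

2) We prove the bound for all $\phi_{ji}=g_j(\mu_{ji})$ with $g=(g_j)\ne0$ and $\deg g_j<q$. The form is linear in $g$. It is regular in $Y$ on the open set where each $\ell_j(Y)$ has distinct eigenvalues. Since $g$ varies in a projective space, the set of $Y$ for which the bound fails for some $g$ is closed. It therefore suffices to treat one $Y$.

Take $Y$ diagonal, with independent generic points $y_1,\dots,y_n$ of the plane on the diagonal. The form becomes $\sum_{i\ne l}B_{il}(x_{il},x'_{li})$, where
\[
B_{il}=\sum_j\frac{g_j(\ell_j(y_i))}{\ell_j(y_i-y_l)}\,\ell_j\otimes\ell_j .
\]
Its rank is at least the number of nonzero $B_{il}$. For at least $n-q$ indices $i$, some $g_j(\ell_j(y_i))$ is nonzero. Fix such an $i$. The functions $1/\ell_j$ are linearly independent, and the points $y_i-y_l$ for $l\neq i$ are generic and independent. So all $q\times q$ minors of the matrix $(1/\ell_j(y_i-y_l))_{j,l}$ are nonzero. Hence $B_{il}(y,y)$ vanishes for at most $q-1$ of the $n-1$ indices $l\ne i$.\fin

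The last lemma solves a system of equations in symmetric series. Let $R=(R_1,\dots,R_p)$ be series in $\Omega\ser{x_1,\dots,x_h}$ without constant term. Their linear part is a linear map $L:\Omega^h\to\Omega^p$. Their quadratic part is a bilinear map $B$, where $B(v,v')$ is the coefficient of $\xi_1\xi_2$ in $R(v\xi_1+v'\xi_2)$. Put
\[
H=\ker L,\qquad N=\operatorname{coker}L,\qquad c=\dim N,
\]
and let $\beta:H\times H\to N$ be induced by $B$. Let $J_m$ be the Jacobian matrix of $R^{(m)}$.

\head{Lemma 2.1.6.---} {\it Let $F$ be a symmetric element of a model $A\ser x$ over $k$, with $K\subset\Omega$. Assume that

\noindent (i) $F(Z)$ and $R(Z)$ have the same order\footnote{The order is the least degree of a nonzero term.} for every tuple $Z$ of series over $\Omega$ without constant term;

\noindent (ii) $J_m$ has rank at most $pm^2-c$ for every level $m$;

\noindent (iii) $\phi\beta$ has rank at least $3c+2$ for every nonzero linear form $\phi$ on $N$.

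\noindent Let $\mathcal E$ be a finite family of at least two pairwise independent forms on $H$. Then there is a tuple $Z=v_1\xi_1+v_2\xi_2+\cdots$ of symmetric elements of $K\ser{\xi_1,\xi_2}$ such that $F(Z)=0$ and the forms of $\mathcal E$ are pairwise independent on the span of $v_1,v_2$.}

\head{Proof:} We use (ii) as follows. Specialise $J_m$ at a point with entries in $\tau\Omega[[\tau]]$. Then the leading coefficients in $\tau$ of the vectors in its image span a space of dimension at most $pm^2-c$.

Take $m=1$ and the point $\tau v$, with $v\in H$. The leading coefficients include the image of $L$, and $J_1v=2\tau B(v,v)+O(\tau^2)$. Hence $\beta(v,v)=0$, so $\beta$ is alternating.

\smallskip
{\it The linear part of $Z$.} By (i), $H$ is the kernel of the linear part of $F$. It is defined over $k$, since $F$ is symmetric. Choose $v_1\in H\cap k^h$ such that no form of $\mathcal E$ vanishes at $v_1$, and such that for $\phi\ne0$ the form $\phi\beta(v_1,\cdot)$ never lies in the span of two forms of $\mathcal E$. This is possible: by (iii), each $\phi$ and each pair of forms exclude a subspace of codimension at least $3c$, while $\phi$ varies in a projective space of dimension $c-1$.

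The subspace $H_1=\{v\in H:\beta(v_1,v)=0\}$ has codimension $c$ in $H$. It is defined over $k$. Indeed, it consists of the $v$ for which $v_1\xi_1+v\xi_2$ is the linear part of a tuple $Z$ with $F(Z)$ of order at least $3$. It is thus stable under $\mathrm{Aut}(\Omega/K)$. If $v$ has coordinates in $K$, then $Z$ can be chosen over $K$, and $F(Z^*)=F(Z)^*$ shows that the conjugate of $v$ lies in $H_1$.

Choose $v_2\in H_1\cap k^h$ subject to two conditions. The first is that no $\phi\beta(v_2,\cdot)$ with $\phi\ne0$ vanishes on $H_1$. Each $\phi$ excludes a subspace of codimension at least $c+2$ in $H_1$, so this holds generically. The second is that $\ell(v_1)\ell'(v_2)\ne\ell'(v_1)\ell(v_2)$ for distinct $\ell,\ell'\in\mathcal E$. This holds generically by the choice of $v_1$. We now have $\beta(v_1,v_2)=0$, the required independence on the span of $v_1,v_2$, and a surjection
\begin{equation}\label{onto}
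H\longrightarrow N^2,\qquad v\longmapsto\big(\beta(v_1,v),\beta(v_2,v)\big).
\end{equation}

\smallskip
{\it The errors are sums of commutators.} Let $Z=v_1\xi_1+v_2\xi_2+\cdots$ satisfy $R(Z)=M+\cdots$, with $M$ homogeneous of degree $\nu\ge3$. Let $P=(P_1,P_2)$ generate $M_m(\Omega)$, so that $[P_1,M_m]+[P_2,M_m]=\mathfrak{sl}_m$. Specialise $J_m$ at $Z(\tau P)$. It sends $v\otimes X$ to $L(v)\otimes X+O(\tau)$. For $v\in H$ this image is divisible by $\tau$, and its coefficient of $\tau$ projects in $N\otimes M_m$ to
\[
\beta(v_1,v)\otimes[P_1,X]+\beta(v_2,v)\otimes[P_2,X].
\]
By \eqref{onto}, these coefficients together span the inverse image of $N\otimes\mathfrak{sl}_m$, which already has dimension $pm^2-c$. But $J_m$ also sends $\frac d{d\tau}Z(\tau P)$ to $\nu\tau^{\nu-1}M(P)+\cdots$. Hence the projection $\overline M$ of $M$ to $N$ satisfies $\tr\overline M(P)=0$. Generating pairs are dense and $m$ is arbitrary, so (W) gives
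\[
\overline M=[\xi_1,V_1]+[\xi_2,V_2],
\]
with $V_1,V_2$ homogeneous of degree $\nu-1$ and with coefficients in $N$.

\smallskip
{\it The correction.} By \eqref{onto} there is a homogeneous $U$ of degree $\nu-1$, with coefficients in $H$, such that $\beta(v_\alpha,U)=-V_\alpha$ for $\alpha=1,2$. Since $2\nu-2>\nu$, the series $R(Z+U)$ has order at least $\nu$, and its terms of degree $\nu$ have coefficients in the image of $L$. Adding a homogeneous $U'$ of degree $\nu$ removes them. In degree $\nu=2$ a correction $U'$ alone suffices, because $\beta$ vanishes on the span of $v_1,v_2$.

Suppose now that $Z$ is symmetric, with coefficients in $K$. The condition that $F(Z+U+U')$ have order greater than $\nu$ is an affine linear system in $(U,U')$ over $K$. By (i) it has a solution over $\Omega$, hence one over $K$. The pair $(U^*,U'^*)$ is then a solution too, and the average of the two is a symmetric solution. Starting from $v_1\xi_1+v_2\xi_2$, these corrections converge to the required tuple.\fin

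\head{Proposition 2.1.7.---} {\it Let $a$ be a separated element and $w$ a symmetric element of a model. There is a morphism, preserving $\iota$, to a model of larger degree over a field $k'$, such that the image of $a$ is separated and the image of $w$ is algebraic over $k'$.}

\head{Proof:} If $w$ is algebraic, recentre at level $2$. Otherwise, by Lemmas 2.1.3 and 2.1.4, we may assume that $w$ is conjugate over $\Omega$ to a diagonal matrix with entries $\psi(r_j)$, $1\le j\le q$. Let $d$ be the degree of the model and put $q'=q+2d$. By Lemma 2.1.2, the linear parts $\ell_j$ of the $r_j$ and the eigenforms of $a$ and $a^*$ are $q'$ pairwise independent forms. They remain so when we replace the letters by general $k$-linear combinations of two letters. We may thus assume that there are two letters.

Put $r=\mathrm{diag}(r_1,\dots,r_q)$ and let $n>q'$ be a level. By (H) and (D), the matrix $\eps^{-1}r_j^{[n]}$ is conjugate, over $\Lambda[[\eps]]\ser x$, to a diagonal matrix with entries $\rho_{ji}+R_{ji}$. Here $\rho_{ji}$ is a constant congruent to $\mu_{ji}$ modulo $\eps$, and $R_{ji}$ has no constant term. By \eqref{second}, modulo $\eps$, the linear part of $R_{ji}$ is $L_{ji}$ and the quadratic part of $\sum\phi_{ji}R_{ji}$ is $B_\phi$.

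The linear part of the system $R=(R_{ji})$ has a cokernel of dimension $c_n=qn-s_n(r)$. Lemma 2.1.5 gives $0\le c_n\le q^2$. Choose $n_1>2q'^2$ such that
\[
(n-q)^2-2qn\ge3q^2+2\qquad\text{for all }n\ge n_1 .
\]
Among the levels $n\ge n_1$, fix one for which $c_n$ is {\it minimal}, and put $c=c_n$. Recentre the model at this level. Call $k'$ its new base field, and $a',w'$ the images of $a,w$. Let $f$ be the minimal polynomial of $w'_0$ over $k'$. We check that $F=f(w')$ and $R$ satisfy the hypotheses of Lemma 2.1.6.

(i) The matrix $w'$ is conjugate to a diagonal matrix with entries $\psi(\eps\rho_{ji}+\eps R_{ji})$. The polynomial $f$ has simple roots and $\psi'(\eps\rho_{ji})\ne0$. So $F$ is conjugate to a diagonal matrix whose entries are the $R_{ji}$ times units, each $R_{ji}$ occurring.

(ii) The matrix $(\eps^{-1}r^{[n]})^{(m)}$ is conjugate to the direct sum of the blocks $\rho_{ji}+R_{ji}^{(m)}$. It has $qnm$ distinct eigenvalues, by Lemma 2.1.3 and (H) at level $nm$. As functions of the entries of the blocks, simple eigenvalues have independent differentials. If $J_m$ has a cokernel of dimension $\delta$, the chain rule therefore gives $s_{nm}(r)\ge qnm-\delta$. Thus $\delta\ge c_{nm}\ge c$, by minimality.

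(iii) Let $\phi$ be a nonzero relation between the linear parts of the $R_{ji}$. Extend the $\eps$-adic valuation to a field containing the $\phi_{ji}$, and scale $\phi$ so that it is integral with nonzero reduction. The reduction is a relation between the $L_{ji}$. By Lemma 2.1.5, the quadratic part of $\sum\phi_{ji}R_{ji}$ has rank at least $(n-q)^2$. Since $H$ has codimension at most $qn$, the restriction to $H$ has rank at least $(n-q)^2-2qn\ge3c+2$.

We claim that the $2dn$ eigenforms of $a'$ and $a'^*$ are pairwise independent on $H$. By (H) and Lemma 2.1.5, applied to all $q'$ forms, they span together with the linear parts of the $R_{ji}$ a space of dimension at least $q'n-q'^2$. Their restrictions to $H$ thus have rank at least $2dn-q'^2$. Suppose that one restriction is zero or proportional to another. Since $H$ is defined over $k'$, Lemma 2.1.2 shows that the same holds for a whole Galois orbit, that is, for at least $dn$ of the forms. The rank is then at most $2dn-dn/2$, which contradicts $n>2q'^2$.

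Lemma 2.1.6, with these restrictions as $\mathcal E$, provides a tuple $Z$. The substitution $x\mapsto Z$ is a morphism of models. It kills $f(w')$, preserves the constant term of $a'$, and keeps the eigenforms of $a'$ and $a'^*$ pairwise independent.\fin

We can now give the

\head{Proof of Theorem A:} Start with $k=k_0(\delta)$, where $\delta$ is an indeterminate. Put $\iota^2=\delta$, and take the model $\mathcal R_1=k(\iota)\ser{z_1,z_2}$ with the separated element $a=z_1+\iota z_2$.

We construct morphisms of models $\mathcal R_1\to\mathcal R_2\to\cdots$, over fields $k=k_1\subset k_2\subset\cdots$, together with countable subfields $F_n\subset k_n$, starting from $F_1=k_1$. Let $D_n\subset\mathcal R_n$ be the $F_n$-algebra generated by the images of $\iota,z_1,z_2$. It is countable and stable under the involution. At step $n$, apply Proposition 2.1.7 to the image of $a$ and to a symmetric element of $D_n$. Let $F_{n+1}$ be generated over $F_n$ by the coefficients of the resulting equation. By a diagonal enumeration, we arrange that the image of every symmetric element of every $D_n$ is treated at some step.

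The direct limit $D$ of the $D_n$ is a countable domain with involution, and $F_\infty=\bigcup F_n$ is a central subfield fixed by the involution. A symmetric element of $D$ comes from a symmetric element of some $D_n$, by averaging. It is therefore algebraic over $F_\infty$. If $b\in D$ is nonzero, then $b^*b$ and $bb^*$ are nonzero algebraic elements of a domain, so they are invertible. Hence $b$ is invertible, and $D$ is a skew field.

The image of $a$ in $\mathcal R_n$ has as many distinct eigenvalues as the degree of $\mathcal R_n$, and these degrees tend to infinity. An equation for $a$ over $F_\infty$ would hold in $\mathcal R_n$ for all large $n$. So $a$ is transcendental over $F_\infty$. The centre of $D$ is algebraic over $F_\infty$, because a central element $b$ satisfies $b^2-(b+b^*)b+bb^*=0$. Hence $a$ is transcendental over the centre. Finally, $\iota$ is central and skew, and the images of $z_1,z_2$ generate $D$ over its centre.\fin

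\head{Examples of application.---} Let $D$ be as in Theorem A.

a) The square of a skew element is symmetric, so skew elements are algebraic. If $bb^*=b^*b$, then $b$ is the sum of the commuting algebraic elements $(b+b^*)/2$ and $(b-b^*)/2$, so $b$ is algebraic. This covers the unitary elements. Thus the algebraicity of all normal elements does not imply that of a skew field.

b) The symmetric elements of $D$ form a Jordan division algebra that is algebraic over $F_\infty$ but not locally finite. Indeed, if $z_1,z_2$ generated a finite-dimensional Jordan algebra, they would generate a finite-dimensional associative algebra, and $z_1+\iota z_2$ would be algebraic.

\subsection{Theorem B}

Lemma 2.1.2 needs a central skew element, and an involution of the first kind has none. We therefore let each element $\iota$ be central for one step only. It is then made noncentral, and a new element takes its place.

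\head{Proposition 2.2.1.---} {\it Let $a$ be a separated element of a model. There is a morphism to a model of larger degree under which $a$ remains separated and $\iota$ becomes a noncentral constant.}

\head{Proof:} Let $A\ser z$ be the model, with $A=C\otimes_kK$ of degree $d$. By Lemma 2.1.3 we may assume that $a$ and $a^*$ have no common eigenvalue. Let $\sigma$ be the automorphism of $A$ that fixes $C$ and sends $\iota$ to $-\iota$. Consider the skew field $A((\jmath,\sigma))((\iota'))$, where $\iota'$ is a central indeterminate, and put $k'=k(\jmath^2,\iota'^2)$ and $K'=k'(\iota')$.

The elements $\iota$ and $\jmath$ generate a quaternion algebra $Q$ over $k'$. We give it its canonical involution, for which $\iota^*=-\iota$. The simple algebra
\[
A'=(C\otimes_kQ)\otimes_{k'}K'
\]
embeds in the series field, so it is a skew field. Thus $A'\ser{z,z'}$ is a model of degree $2d$ over $k'$, with central skew element $\iota'$. The inclusion $A\subset A'$ respects the involutions, and $\iota$ does not commute with $\jmath$. The element $\iota\iota'$ is symmetric and commutes with $A$. Hence
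\[
z_\alpha\longmapsto z_\alpha+\iota\iota'z'_\alpha
\]
defines a morphism of models.

Split $Q$ in such a way that $\iota$ is diagonal. Then $\iota\iota'=\mathrm{diag}(s,-s)$ with $s\ne0$. The image of a series $b$ becomes block diagonal, with blocks $b(z+sz')$ and $b^\sigma(z-sz')$, where $\sigma$ acts on the coefficients. Both $\sigma$ and $*$ conjugate reduced traces over $k$. So $b^\sigma$ has the same eigenvalues and eigenforms as $b^*$, by the formulas in the proof of Lemma 2.1.2.

The image of $a$ therefore has $2d$ distinct eigenvalues. The eigenforms of the images of $a$ and $a^*$ are the $4d$ forms $\ell(z\pm sz')$, where $\ell$ runs over the eigenforms of $a$ and $a^*$. These are pairwise independent.\fin

\head{Proof of Theorem B:} We repeat the construction of Theorem A with two changes. At each step, Proposition 2.1.7 is followed by Proposition 2.2.1. Also, writing $A_n$ for the coefficient skew field of $\mathcal R_n$, we take for $D_n$ a countable $F_n$-algebra, stable under the involution, which contains the image of $D_{n-1}$ and a $k_n$-basis of $A_n$. As before, the direct limit $D$ is a countable skew field, its symmetric elements are algebraic over $F_\infty$, and $a$ is transcendental over its centre.

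It remains to show that every central skew element $b$ of $D$ is zero. Since $b^2$ is symmetric, $b$ is a root of an irreducible, hence separable, polynomial $f$ over $F_\infty$. For all large $n$, it is represented by compatible skew elements $b_{(n)}\in D_n$ with $f(b_{(n)})=0$. Let $\theta_n\in A_n$ be the constant term of $b_{(n)}$.

The element $\theta_n$ is central in $A_n$. Otherwise it would fail to commute with some element $u$ of the chosen basis. Then $[b_{(n)},u]$ would be a unit of $\mathcal R_n$, and its image in $D$ would be nonzero, although $b$ is central.

Since $\theta_n$ is central and is a simple root of $f$, the series $f(b_{(n)})$ is $b_{(n)}-\theta_n$ times a unit. Hence $b_{(n)}=\theta_n$. Being central and skew, it lies in $k_n\iota_n$, where $\iota_n$ is the central skew element of $\mathcal R_n$. The same holds at step $n+1$. But the image of $\iota_n$ in $A_{n+1}$ is not central. Therefore $b_{(n)}=0$, and the involution of $D$ is of the first kind.\fin

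\head{Example of application.---} The argument of example a) in \S2.1 applies unchanged. So a skew field with an involution of the first kind can be non-algebraic even though its symmetric elements, its skew elements and its whole unitary group are algebraic over the centre.

\end{document}
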